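\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{alg}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Detecting sparse changes under dependence]{Detecting sparse changes at the minimax rate in non-stationary high-dimensional time series}
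\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A test for a change in the mean of a high-dimensional time series is constructed from a growing family of weighted quadratic statistics, whose $p$-values are combined through one joint block multiplier bootstrap. Its size is shown to be asymptotically exact for non-stationary, serially dependent errors with cross-sectional dependence of any strength. Without knowledge of the sparsity or the covariance, it attains the minimax rates of independent Gaussian observations. The price of serial dependence is determined as well. If the functional dependence measure at lag $h$ is of order $h^{-1-\beta}$, the minimax rate for a change in $s$ out of $p$ coordinates, at distance at least $\kappa$ from the ends of a sample of size $T$, is
\[
L+s\log\big\{1+(\sqrt{pL}+p\kappa^{-\beta})/s\big\},\qquad L=\log\log(8T/\kappa).
\]
It follows that the range of dimensions covered by the bootstrap test is maximal up to logarithmic factors.
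\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Testing for a change in the mean of many simultaneously observed series is a basic problem of high-dimensional statistics. For $T$ independent Gaussian vectors in $\R^p$ with identity covariance matrix it is well understood. Following \cite{EH19}, \cite{LGS21} showed that a change in $s$ coordinates is detectable if and only if its energy is at least of the order
\begin{equation}\label{eq:lgs}
L+s\log(1+\sqrt{pL}/s),
\end{equation}
where $L=\log\log(8T)$. Sharp constants are studied by \cite{XG24}. \cite{LCWY26} treat heavy tails, up to iterated logarithms, and discuss an extension to serially dependent errors.

For time series, two questions have remained open. The first concerns the limits of detection. \cite{LGS21} consider serial dependence only for $s=p$ and Gaussian errors, and we are not aware of a minimax rate for sparse changes that reflects it. The second concerns calibration. Tests of maximum type allow for general cross-sectional dependence, but target very sparse changes (see \citealp{Jir15,BD26}, among others). The quadratic test of \cite{WZVS22} targets dense changes and needs weak cross-sectional dependence. \cite{GWS23} also cover factor models, by sample splitting, for stationary errors. Closest to our work, \cite{WZLF26} adapt to the sparsity by combining a quadratic statistic with a maximum. They rely on the asymptotic independence of the two, which they prove for stationary errors with stretched exponentially decaying dependence and a long-run covariance matrix with bounded eigenvalues. They leave open how to obtain an adaptive test when serial dependence and strong factors are both present. Moreover, their power guarantees correspond to the rate $\sqrt p\wedge(s\log p)$ for a change in the interior of the sample, which is too large by a factor $\log p/\log\log p$ if $s\approx\sqrt p/\log p$.

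In the present paper we answer both questions. The starting point is the way in which \cite{BDH20}, building on \cite{BFK19}, test a functional time series for stationarity. They resample several quadratic CUSUM statistics with the same block multipliers, combine the individual $p$-values, and calibrate the combination with the same replicates. This requires neither stationarity of the errors nor asymptotic independence of the statistics. Their theory concerns a fixed number of statistics with a weak limit in a fixed Hilbert space. We apply the scheme to a growing number of statistics, indexed by location and sparsity, which need not have a limit. The combined test has asymptotically exact size whatever the spectrum of the covariance matrix (Theorem~\ref{theo:size}), and it attains three different minimax rates at once (Theorem~\ref{theo:power}). We then show that, in higher dimensions, serial dependence makes the problem strictly harder, and we find the minimax rate for every sparsity (Theorem~\ref{theo:minimax}).

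Several further ingredients are borrowed. Mirrored differences on a dyadic grid are used by \cite{LGS21}, and screening on a separate part of the sample by \cite{LCWY26}. The removal of diagonal and near-diagonal inner products follows \cite{CQ10} and \cite{WZVS22}. For independent observations, random signs or multipliers are applied to such statistics by \cite{WX22}, who allow for arbitrary covariances, and by \cite{WVS23}; see also \cite{CRS17}. The combination of Lindeberg's method with polynomial anti-concentration is that of \cite{MOO10}. Hiding a sparse signal in an unknown noise distribution is a known device for lower bounds \citep{CCNT21}. The new step in our lower bound is to show that it can be hidden in very weak serial dependence.

Section~\ref{sec:math} introduces the model. The combined test and its properties are presented in Section~\ref{sec:test}, and the minimax rate in Section~\ref{sec:minimax}. All proofs are deferred to Section~\ref{sec:proofs}.

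\section{Mathematical Preliminaries}\label{sec:math}

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm (and the cardinality of a set), $\|\cdot\|_q$ for the $L^q$-norm of a random variable, and $\|\cdot\|_F$, $\|\cdot\|_\op$ for the Frobenius and operator norms. Throughout, $\Sigma$ is a positive semidefinite $p\times p$ matrix with $\sigma^{-2}\le\Sigma_{ii}\le\sigma^2$ for a constant $\sigma\ge1$, and $|v|_\Sigma^2=v^\top\Sigma v$. For $\omega\in[0,1]^p$, let
\[
\Omega=\mathrm{diag}(\omega),\qquad \la x,y\ra_\omega=x^\top\Omega y,\qquad M(\omega)=\Omega^{1/2}\Sigma\,\Omega^{1/2}.
\]

\subsection{Non-stationary time series in $\R^p$}
We observe $X_t=\mu_t+\eps_t$ for $t=1,\dots,T$ and consider the hypotheses
\[
H_0:\mu_1=\dots=\mu_T,\qquad H_1:\mu_t=\mu+\delta\,\mathbf 1(t\le k)\ \text{ for some }1\le k<T,\ \delta\ne0.
\]
Under $H_1$, let $k_*=k\wedge(T-k)$, and call $\Ec=k_*|\delta|^2$ the \textit{energy} of the change. The change is \textit{$s$-sparse} if $\delta$ has at most $s$ non-zero entries.

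Fix $q\ge3$ and $\beta>0$. The errors are centred, have finite $q$th moments, and are of the form $\eps_t=G_t(\eta_t,\eta_{t-1},\dots)$ with independent innovations $\eta_t$. The measurable maps $G_t$ may vary arbitrarily with $t$, $T$ and $p$. As in \cite{Wu05}, $\eps_t^{[h]}$ is obtained by replacing $\eta_{t-h}$ with an independent copy.

\begin{condition}[Assumptions on the errors]\label{cond:a}
The following hold for all $v\in\R^p$.
\begin{enumerate}
\item[(A1)] \textbf{Serial Dependence.} For all $t$ and $h\ge0$,
\[
\|\la v,\eps_t-\eps_t^{[h]}\ra\|_q\le\theta_h|v|_\Sigma,
\]
where $\theta_0=1$ and $\theta_h\le h^{-1-\beta}$ for $h\ge1$. We write $\Theta_h=\sum_{i\ge h}\theta_i$.
\item[(A2)] \textbf{Non-degeneracy.} There is a constant $c_0>0$ such that $\var(\sum_{t\in I}\la v,\eps_t\ra)\ge c_0|I||v|_\Sigma^2$ for all intervals $I\subset\{1,\dots,T\}$ with $|I|\ge1/c_0$.
\item[(A3)] \textbf{Tail Condition.} $\ex\exp(\sum_tz_t\la v,\eps_t\ra)\le\exp(|z|^2|v|_\Sigma^2/2)$ for all $z\in\R^T$.
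\end{enumerate}
\end{condition}

The matrix $\Sigma$ is unknown, and only its diagonal is restricted. If a process $(\xi_t)$ of any dimension satisfies Condition~\ref{cond:a} with the identity matrix, then $\eps_t=B\xi_t$ satisfies it with $\Sigma=BB^\top$. Factor models with any number of weak or strong factors are therefore included. Assumption (A3) is not needed for the size of the bootstrap test.

\section{Detecting changes of unknown sparsity}\label{sec:test}

\subsection{Test statistics}\label{subsec:stat}
Let $\kappa$ be an integer with $48\le\kappa\le T/2$. We aim at changes with $k_*\ge\kappa$. Define
\[
N_j=2^{\lfloor\log_2(T/8)\rfloor-j},\qquad \Jc=\{j\in\N_0:N_j>\kappa/8\}.
\]
For an integer $2\le n\le\kappa/24$, let $m_j=\lfloor N_j/(3n)\rfloor$ and $m=\min_{j\in\Jc}m_j$, so that $m$ is of order $\kappa/n$. The integer intervals
\[
H_{j0}=(2N_j,\,2N_j+3nm_j],\qquad H_{j\ell}=(3N_j+3(\ell-1)m_j,\,3N_j+3\ell m_j],
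\]
where $j\in\Jc$ and $\ell=1,\dots,n$, are disjoint subsets of $[1,T/2]$. Let $I_{j\ell}$ be the middle third of $H_{j\ell}$ and put
\[
Y_{j\ell}=|I_{j\ell}|^{-1/2}\sum_{t\in I_{j\ell}}(X_t-X_{T+1-t}),\qquad \ell=0,\dots,n.
\]
These vectors are centred under $H_0$. Under $H_1$ with $k_*\ge\kappa$, there is a unique $j\in\Jc$ with $k_*/8<N_j\le k_*/4$, the \textit{active scale}. With $u=\sqrt{m_j}\,\delta$, it satisfies
\begin{equation}\label{eq:active}
2^j\le T/k_*,\qquad \ex Y_{j0}=\sqrt n\,u,\qquad \ex Y_{j\ell}=u\ \ (\ell\ge1),\qquad n|u|^2\ge\Ec/48.
\end{equation}

The block $Y_{j0}$ is used to screen the coordinates. For a threshold $a\in\N_0$, define $\omega^{ja}\in(0,1]^p$ by
\[
\omega_i^{ja}=w_a(Y_{j0,i}),\qquad w_a(z)=\min\{1,e^{a(|z|-a)}\}.
\]
The choice $a=0$ retains all coordinates, while large $a$ is suited to sparse changes. Unlike a hard threshold, $w_a$ has a Lipschitz logarithm. This will allow us to neglect the dependence between $Y_{j0}$ and the other blocks. For $R\in\{-1,1\}^n$, let
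\[
Q_{ja}(R)=\frac1n\sum_{1\le\ell\ne\ell'\le n}R_\ell R_{\ell'}\la Y_{j\ell},Y_{j\ell'}\ra_{\omega^{ja}}.
\]
The individual test statistics are $Q_{ja}=Q_{ja}(1,\dots,1)$. They receive the weights $\pi_{ja}=\{3(1+j)^2(1+a)^2\}^{-1}$, whose sum over $\N_0^2$ is less than one.

\subsection{Bootstrap approximation}
Let $\Lambda=\log(pT)$ and $\Ic=\Jc\times\{0,\dots,\lfloor\Lambda\rfloor\}$.

\begin{alg}[Combined bootstrap test for $H_0$]\label{alg:joint}~
\begin{enumerate}
\item Let $R^{(0)}=(1,\dots,1)$. Draw $R^{(1)},\dots,R^{(K)}$ uniformly from $\{-1,1\}^n$, independently of each other and of the data.
\item For $(j,a)\in\Ic$ and $r=0,\dots,K$, compute $Q_{ja}^{(r)}=Q_{ja}(R^{(r)})$ and
\[
P_{ja}^{(r)}=\frac1{K+1}\sum_{r'=0}^K\mathbf 1\big(Q_{ja}^{(r')}\ge Q_{ja}^{(r)}\big).
\]
\item For $r=0,\dots,K$, compute $W^{(r)}=\min_{(j,a)\in\Ic}P_{ja}^{(r)}/\pi_{ja}$.
\item Reject $H_0$ at level $\alpha$ if
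\[
\hat P=\frac1{K+1}\sum_{r=0}^K\mathbf 1\big(W^{(r)}\le W^{(0)}\big)\le\alpha.
\]
\end{enumerate}
\end{alg}

\begin{condition}[Assumptions on the tuning parameters]~
\begin{enumerate}
\item[(B1)] $n=\lceil\Lambda\rceil$ and $K=\lceil\Lambda^5\rceil$.
\item[(B2)] $m\ge\Lambda^A$ and $\sqrt p\,\Theta_m\le\Lambda^{-A}$, where $A$ is a sufficiently large constant depending only on $\beta$.
\end{enumerate}
\end{condition}

If $\kappa$ is proportional to $T$, then (B2) holds for large $T$ whenever $p\le T^{2\beta}/(\log T)^{A'}$, for a constant $A'$. If $\theta_h$ decays at a stretched exponential rate, then $\log p$ may grow like a power of $T$. The value of $A$ given by our proof is large, and the following two theorems should be read as asymptotic statements.

\begin{theorem}\label{theo:size}
Let (A1), (A2), (B1) and (B2) hold. Then, under $H_0$,
\[
\sup_{\alpha\in(0,1)}\big|\pr(\hat P\le\alpha)-\alpha\big|\le C\Lambda^{-3},
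\]
where $C$ depends only on $\beta$, $\sigma$ and $c_0$.
\end{theorem}

\subsection{Power against sparse and dense alternatives}

\begin{theorem}\label{theo:power}
Let (A1), (A3), (B1) and (B2) hold, and let $\alpha,\gamma\in(0,1)$. Consider an $s$-sparse change with $k_*\ge\kappa$, put $L=\log\log(8T/k_*)$ and define
\begin{align*}
\rho_1&=\|\Sigma\|_F\sqrt L+\|\Sigma\|_\op L,\\
\rho_2&=\|\Sigma\|_\op\big\{L+s\log(1+\sqrt{pL}/s)\big\},\\
\rho_3&=s\{L+\log(ep/s)\}.
\end{align*}
There are constants $C$ and $T_0$, depending only on $\alpha,\gamma,\beta,\sigma$, such that $\pr(\hat P\le\alpha)\ge1-\gamma$ whenever $T\ge T_0$ and $\Ec\ge C\min(\rho_1,\rho_2,\rho_3)$.
\end{theorem}

\begin{remark}
Each of the three rates is optimal already for serially independent Gaussian errors. By \citet[Section~3]{LGS21}, $\rho_1$ is the minimax rate for $s=p$ and any known positive definite $\Sigma$. Their test for unknown $\Sigma$ requires $p=O(T)$. The rate $\rho_2$ reduces to \eqref{eq:lgs} if $\Sigma$ has bounded eigenvalues. Finally, $\rho_3$ is optimal in the worst case over $\Sigma$: apply \eqref{eq:lgs} with dimension $\lfloor p/s\rfloor$ and sparsity one, and repeat each coordinate $s$ times. Step~3 of the proof of Theorem~\ref{theo:minimax} transfers these lower bounds to changes with $k_*\ge\kappa'$, for any $\kappa'$, with $L=\log\log(8T/\kappa')$. \qed
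\end{remark}

\section{The minimax rate under serial dependence}\label{sec:minimax}

We now drop all restrictions on the dimension. For $b\in[0,1]$, let $\Pc$ be the class of error distributions satisfying (A1) and (A3) with $\Sigma=I_p$ and $\theta_h=bh^{-1-\beta}$ for $h\ge1$. The coordinates may still be dependent, and $b=0$ corresponds to serial independence. Define
\[
\Rc(\rho)=\inf_\psi\Big\{\sup_{H_0}\ex\psi+\sup_{H_1(\rho)}\ex(1-\psi)\Big\}.
\]
Here the infimum is over all randomized tests, $H_1(\rho)$ consists of the $s$-sparse changes with $k_*\ge\kappa$ and $\Ec\ge\rho$, and both suprema also extend over $\Pc$.

\begin{theorem}\label{theo:minimax}
Let $1\le s\le p$ and $1\le\kappa\le T/2$ be integers, and assume that $\kappa\ge48$ or $b=1$. Put $L=\log\log(8T/\kappa)$ and
\[
\rho^*=L+s\log\Big(1+\frac{\sqrt{pL}+bp\kappa^{-\beta}}{s}\Big).
\]
For every $\gamma\in(0,1)$ there are constants $c,C>0$, depending only on $\gamma,\beta,q$, such that
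\[
\Rc(C\rho^*)\le\gamma\qquad\text{and}\qquad\Rc(c\rho^*)\ge1-\gamma.
\]
The upper bound is attained by a test that does not depend on $s$.
\end{theorem}

For illustration, let $b=1$ and let $\kappa$ be proportional to $T$. If $p=O(T^{2\beta})$, serial dependence affects only the constants. For larger $p$, the dense rate becomes $pT^{-\beta}$, and the boundary between the sparse and the dense regime moves from $s=\sqrt p$ to $s=pT^{-\beta}$.

\begin{remark}
For the class $\Pc$, the second part of (B2) says that $b\sqrt p\,\kappa^{-\beta}$ is at most a negative power of $\Lambda$. If this quantity exceeds $\Lambda$, then $\rho^*/\rho_1\to\infty$ for $s=p$. The distributions used in the lower bound also satisfy (A2), for a small $c_0$. Hence no test can then have the properties stated in Theorems~\ref{theo:size} and~\ref{theo:power}. \qed
\end{remark}

\begin{remark}
The test attaining $\rho^*$ uses the statistics $Q_{ja}$ with conservative critical values that depend on $b$ and $\beta$. The least favourable errors are non-stationary and non-Gaussian. We make no claim that the term $bp\kappa^{-\beta}$ enters in the same way for the stationary or the Gaussian subclass of $\Pc$. \qed
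\end{remark}

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ stand for positive constants, possibly different at each occurrence, that depend only on the parameters listed in the theorem being proved. Let $\beta'=\beta\wedge\frac12$. We repeatedly use Burkholder's inequality in the form $\|\sum D_i\|_r^2\le C_r\sum\|D_i\|_r^2$, for martingale differences $D_i$ and $r\ge2$.

\subsection{Approximation by independent blocks}

\begin{lemma}\label{lem:blocks}
Under (A1), there are a decomposition $Y_{j\ell}-\ex Y_{j\ell}=V_{j\ell}+e_{j\ell}$ into centred vectors and further centred vectors $V^\circ_{j\ell}$, such that the following hold for all $v\in\R^p$.
\begin{enumerate}
\item[(i)] The pairs $(V_{j\ell},V_{j\ell}^\circ)$, $j\in\Jc$, $0\le\ell\le n$, are independent.
\item[(ii)] $\|\la v,V_{j\ell}\ra\|_3\le C|v|_\Sigma$ and $\|\la v,e_{j\ell}\ra\|_3\le C\Theta_{m_j}|v|_\Sigma$.
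\item[(iii)] For $\ell\ge1$, $\|\la v,V_{j\ell}-V^\circ_{j\ell}\ra\|_3\le Cm_j^{-\beta'/4}|v|_\Sigma$. Moreover, with $g_j=\lfloor\sqrt{m_j}\rfloor$, the vector $V_{j\ell}^\circ$ is a sum of $2g_j$ independent centred vectors $U$ with $\|\la v,U\ra\|_3\le Cg_j^{-1/2}|v|_\Sigma$.
\item[(iv)] Under (A2), $\var\la v,V^\circ_{j\ell}\ra\ge c|v|_\Sigma^2$ for $\ell\ge1$, provided $m\ge C$.
\item[(v)] Under (A3), $\ex e^{\la v,V_{j\ell}\ra}$ and $\ex e^{\la v,V_{j\ell}+e_{j\ell}\ra}$ are at most $\exp(|v|_\Sigma^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Fc_z=\sigma(\eta_z,\eta_{z+1},\dots)$ and $D_{tz}=\la v,\ex[\eps_t|\Fc_z]-\ex[\eps_t|\Fc_{z+1}]\ra$ for $z\le t$. Since $\ex[\eps_t|\Fc_{z+1}]=\ex[\eps_t^{[t-z]}|\Fc_z]$, we have $\|D_{tz}\|_3\le\theta_{t-z}|v|_\Sigma$. Let $I$ be an interval, and choose integers $z(t)\le t+1$ for $t\in I$. Burkholder's inequality, applied in the index $z$, gives
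\begin{align}
\Big\|\sum_{t\in I}\la v,\eps_t-\ex[\eps_t|\Fc_{z(t)}]\ra\Big\|_3^2
&\le C|v|_\Sigma^2\sum_z\Big(\sum_{t\in I:\,z(t)>z}\theta_{t-z}\Big)^2\nonumber\\
&\le C|v|_\Sigma^2\Big(\max_{t\in I}\Theta_{t-z(t)+1}\Big)\sum_{t\in I}\Theta_{t-z(t)+1}.\label{eq:cut}
\end{align}
Write $S_I=|I|^{-1/2}\sum_{t\in I}\eps_t$. We use \eqref{eq:cut} three times.

First, $z(t)=t+1$ yields $\|\la v,S_I\ra\|_3\le C|v|_\Sigma$.

Second, for $\tilde S_I=\ex[S_I|\Fc_{\min I-|I|}]$ we obtain $\|\la v,S_I-\tilde S_I\ra\|_3\le C\Theta_{|I|}|v|_\Sigma$.

Third, split $I$ into $g=\lfloor|I|^{1/2}\rfloor$ intervals of length at most $3g$. Let $z(t)$ be the first point of the interval containing $t$, and put $S_I^\circ=|I|^{-1/2}\sum_{t\in I}\ex[\eps_t|\Fc_{z(t)}]$. Then
\[
\|\la v,S_I-S_I^\circ\ra\|_3^2\le C|v|_\Sigma^2\frac g{|I|}\sum_{i=1}^{3g}i^{-\beta'}\le C|I|^{-\beta'/2}|v|_\Sigma^2.
\]
The contributions of the $g$ intervals to $S_I^\circ$ are independent. By the first bound and Jensen's inequality, they satisfy the moment bound in (iii).

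For $I=I_{j\ell}$ and $I'=T+1-I$, set $V_{j\ell}=\tilde S_I-\tilde S_{I'}$ and $V_{j\ell}^\circ=S_I^\circ-S_{I'}^\circ$. In both differences, the first term depends only on innovations indexed by $H_{j\ell}$, and the second only on those indexed by $T+1-H_{j\ell}$. All these sets are disjoint. This proves (i)--(iii). Under (A2), $\|\la v,S_I^\circ\ra\|_2\ge(\sqrt{c_0}-Cm^{-\beta'/4})|v|_\Sigma$, which gives (iv). Assertion (v) follows from (A3), Jensen's inequality and the independence of $\tilde S_I$ and $\tilde S_{I'}$.
\end{proof}

Define $\tilde\omega^{ja}_i=w_a(\ex Y_{j0,i}+V_{j0,i})$ and $M_{ja}=M(\tilde\omega^{ja})$. These weights are independent of all $(V_{j'\ell},V^\circ_{j'\ell})$ with $\ell\ge1$. For an array $v=(v_{j\ell})_{j\in\Jc,1\le\ell\le n}$ of vectors, let
\[
\tilde Q_{ja}(R;v)=\frac1n\sum_{\ell\ne\ell'}R_\ell R_{\ell'}\la v_{j\ell},v_{j\ell'}\ra_{\tilde\omega^{ja}}.
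\]
Put $\Delta=\Lambda\sqrt p\,\Theta_m+m^{-\beta'/4}$. We take $A$ so large that (B2) implies $\Delta\le\Lambda^{-312}$.

\begin{lemma}\label{lem:freeze}
Let (A1) and (B2) hold, let $(j,a)\in\Ic$ and $\tau\in(0,1]$, and assume that $\ex Y_{j\ell}=u$ for all $\ell\ge1$. With probability at least $1-Cn\Delta/\tau$, for all $R\in\{-1,1\}^n$,
\begin{align*}
|Q_{ja}(R)-\tilde Q_{ja}(R;u+V)|&\le\tau(\|M_{ja}\|_F+|u|^2),\\
|\tilde Q_{ja}(R;V)-\tilde Q_{ja}(R;V^\circ)|&\le\tau\|M_{ja}\|_F.
\end{align*}
\end{lemma}

\begin{proof}
We omit $j$ and $a$ from the notation and write $Z_\ell=u+V_\ell$ and $F=\|M\|_F+|u|^2$. The diagonal of $M$ shows that $|\tilde\omega|\le\sigma^2\|M\|_F$. Since $\ex|e_\ell|^2\le Cp\Theta_m^2$, the event $\{a|e_0|\le1\}$ has probability at least $1-C\Delta$. The function $\log w_a$ is $a$-Lipschitz, so on this event $|\omega_i-\tilde\omega_i|\le2a|e_{0i}|\tilde\omega_i$ and $\omega_i\le3\tilde\omega_i$. By the Cauchy--Schwarz inequality, $|\la Y_\ell,Y_{\ell'}\ra_\omega-\la Z_\ell,Z_{\ell'}\ra_{\tilde\omega}|$ is then at most
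\begin{equation}\label{eq:four}
3|e_\ell||\tilde\Omega Z_{\ell'}|+3|e_{\ell'}||\tilde\Omega Z_\ell|+3|\tilde\omega||e_\ell||e_{\ell'}|+2a|e_0|\Big(\sum_i\tilde\omega_i^2Z_{\ell i}^2Z_{\ell'i}^2\Big)^{1/2}.
\end{equation}
For $\ell\ne\ell'$, the vectors $\tilde\omega,Z_\ell,Z_{\ell'}$ are independent, and $\ex Z_{\ell i}^2\le u_i^2+C$. Given $\tilde\omega$, the second moments of $|\tilde\Omega Z_\ell|$ and of the last factor in \eqref{eq:four} are therefore bounded by
\[
C\sum_i\tilde\omega_i^2(1+u_i^4)\le C(|\tilde\omega|^2+|u|^4)\le CF^2.
\]
Divide \eqref{eq:four} by $F$. By the Cauchy--Schwarz inequality again, the result has expectation at most $C\Delta$. Summation over $\ell\ne\ell'$ and Markov's inequality give the first assertion.

The second follows in the same way from
\[
\la V_\ell,V_{\ell'}\ra_{\tilde\omega}-\la V^\circ_\ell,V^\circ_{\ell'}\ra_{\tilde\omega}=\la V_\ell-V_\ell^\circ,V_{\ell'}\ra_{\tilde\omega}+\la V_\ell^\circ,V_{\ell'}-V^\circ_{\ell'}\ra_{\tilde\omega}.
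\]
Indeed, by Lemma~\ref{lem:blocks}, both terms on the right have conditional second moment at most $Cm^{-\beta'/2}\tr(\tilde\Omega\Sigma\tilde\Omega\Sigma)\le C\Delta^2\|M\|_F^2$.
\end{proof}

\subsection{An invariance principle for signs of quadratic forms}
The next lemma takes the place of joint weak convergence of the statistics and their replicates. Let $G=(G_{j\ell})$ be independent centred Gaussian vectors with the same covariances as the $V^\circ_{j\ell}$, $\ell\ge1$, independent of all other variables.

\begin{lemma}\label{lem:inv}
Let (A1) hold. Let $f=(f_1,\dots,f_\nu)$, where each component has the form
\[
f_i(v)=\frac1{n\|M(\omega)\|_F}\sum_{\ell\ne\ell'}c_{\ell\ell'}\la v_{j\ell},v_{j\ell'}\ra_\omega
\]
with its own non-random $j\in\Jc$, $\omega\in(0,1]^p$ and $c_{\ell\ell'}=c_{\ell'\ell}\in[-2,2]$. Assume that $\var f_i(G)\ge c$ for all $i$. Let $\phi:\R^\nu\to\{0,1\}$ depend only on the signs of its arguments. Then, for any random vector $\hat f$ and any $\tau>0$,
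\[
|\ex\phi(\hat f)-\ex\phi(f(G))|\le\pr\Big(\max_i|\hat f_i-f_i(V^\circ)|>\tau\Big)+C\nu\sqrt\tau+C(\nu/\tau)^3m^{-1/4}.
\]
\end{lemma}

\begin{proof}
Choose a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. Put
\[
\Psi(y)=\sum_{z\in\{-1,1\}^\nu}\phi(z)\prod_{i=1}^\nu\chi(z_iy_i/\tau).
\]
The summands have disjoint supports. Thus $0\le\Psi\le1$, and all third partial derivatives of $\Psi$ are bounded by $C\tau^{-3}$. If $\max_i|\hat f_i-f_i(V^\circ)|\le\tau$, then $\phi(\hat f)\ge\Psi(f(V^\circ))$. Also, $\Psi(y)=\phi(y)$ if $\min_i|y_i|\ge2\tau$. By Theorem~8 of \cite{CW01}, a non-zero polynomial $\Pi$ of degree two in Gaussian variables satisfies $\pr(|\Pi|\le x\|\Pi\|_2)\le C\sqrt x$ with a universal constant. Hence
\[
\ex\Psi(f(G))\ge\ex\phi(f(G))-C\nu\sqrt\tau.
\]

To compare $\ex\Psi(f(V^\circ))$ with $\ex\Psi(f(G))$, replace the summands $U$ of Lemma~\ref{lem:blocks}(iii), one at a time, by independent centred Gaussian vectors with the same covariances. These satisfy the same moment bounds. By Burkholder's inequality, every intermediate block $V^*_{j\ell}$ satisfies $\|\la v,V_{j\ell}^*\ra\|_3\le C|v|_\Sigma$.

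Consider a summand $U$ of the block $(j,\ell)$. As there are no diagonal terms, each $f_i$ is affine in $U$. Its linear part is either zero or $\la U,\Omega y\ra$, where
\[
y=\frac2{n\|M(\omega)\|_F}\sum_{\ell'\ne\ell}c_{\ell\ell'}V^*_{j\ell'},\qquad \|\la v,y\ra\|_3^2\le\frac{C|v|_\Sigma^2}{n\|M(\omega)\|_F^2},
\]
and $y$ is independent of $U$. If $v_1,\dots,v_p$ are the columns of $\Omega\Sigma^{1/2}$, Minkowski's inequality gives
\[
\big\||\Omega y|_\Sigma\big\|_3^2\le\sum_{h=1}^p\|\la v_h,y\ra\|_3^2\le\frac{C\tr(\Sigma\Omega\Sigma\Omega)}{n\|M(\omega)\|_F^2}=\frac Cn.
\]
Thus $\ex|\la U,\Omega y\ra|^3\le C(ng_j)^{-3/2}$, and the same holds for the Gaussian substitute of $U$. In a Taylor expansion of $\Psi$ around $U=0$, the terms of order at most two have equal expectations. One replacement therefore costs at most $C(\nu/\tau)^3(ng_j)^{-3/2}$.

There are $2ng_j$ replacements at scale $j$, and $m_{j-1}\ge2m_j$. The total cost is thus at most $C(\nu/\tau)^3m^{-1/4}$. This proves the lower bound for $\ex\phi(\hat f)$. For the upper bound, consider $1-\phi$.
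\end{proof}

\subsection{Concentration and screening}

\begin{lemma}\label{lem:conc}
Let $V_1,\dots,V_n$ be independent with $\ex e^{\la v,V_\ell\ra}\le\exp(|v|_\Sigma^2)$ for all $v$. Fix $u\in\R^p$, $\omega\in[0,1]^p$, $R\in\{-1,1\}^n$ and $x\ge1$. Put $M=M(\omega)$ and $\Xi=\|M\|_F\sqrt x+\|M\|_\op x$. With probability at least $1-4e^{-x}$,
\[
\Big|\frac1n\sum_{\ell\ne\ell'}R_\ell R_{\ell'}\big\{\la u+V_\ell,u+V_{\ell'}\ra_\omega-\la u,u\ra_\omega\big\}\Big|\le C\big(\Xi+\sqrt{n|u|^2\Xi}\big).
\]
\end{lemma}

\begin{proof}
The linear part is $\sum_\ell c_\ell\la\Omega u,V_\ell\ra$ with $|c_\ell|\le2$, and $|\Omega u|_\Sigma^2\le\|M\|_\op|u|^2$. By Chernoff's bound, its absolute value is at most $C(n|u|^2\|M\|_\op x)^{1/2}$ with probability at least $1-2e^{-x}$.

The quadratic part $Q$ is the average of $4\la Z_S,Z_{S^c}\ra_\omega$ over all $S\subset\{1,\dots,n\}$, where $Z_S=n^{-1/2}\sum_{\ell\in S}R_\ell V_\ell$. The vectors $Z_S$ and $Z_{S^c}$ are independent, and their moment generating functions are dominated by that of $\mathcal N(0,2\Sigma)$. Apply Jensen's inequality, and then replace the two vectors successively by such Gaussian vectors. If $\lambda_i$ are the eigenvalues of $M$, this gives
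\[
\ex e^{zQ}\le\prod_i(1-64z^2\lambda_i^2)^{-1/2}\le\exp(64z^2\|M\|_F^2)\qquad\text{for }16|z|\|M\|_\op\le1.
\]
Chernoff's bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:screen}
Let $\zeta\in\R^p$ have at most $s$ non-zero entries, let $\ex e^{zZ_i}\le e^{\sigma^2z^2}$ for all $z\in\R$ and all $i$, and put $\omega_i=w_a(\zeta_i+Z_i)$.
\begin{enumerate}
\item[(i)] If $\zeta_i=0$, then $\ex\omega_i\le2\exp\{-a^2/(4\sigma^2)\}$.
\item[(ii)] If $y>0$ and $|\zeta|^2\ge4s(a+y)^2$, then $\pr(\la\zeta,\zeta\ra_\omega<|\zeta|^2/2)\le8\sigma^2/y^2$.
\item[(iii)] If $a,L\ge1$, $\exp\{-a^2/(4\sigma^2)\}\le s^2/(pL)$ and $0\le x\le C(L+a)$, then $\ex|\omega|\sqrt x+x\le C(L+sa^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $\omega_i\le\omega_i^{1/(2\sigma^2)}\le\exp\{a(|Z_i|-a)/(2\sigma^2)\}$.

For (ii), note that the coordinates with $|\zeta_i|<a+y$ contribute at most $|\zeta|^2/4$ to $|\zeta|^2$. For each remaining coordinate, $\pr(\omega_i<1)\le\pr(|Z_i|>y)\le2\sigma^2/y^2$. Apply Markov's inequality, at the level $|\zeta|^2/4$, to the sum of $\zeta_i^2\mathbf 1(\omega_i<1)$ over these coordinates.

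In (iii), part (i) gives $\ex|\omega|^2\le s+2s^2/L$. The left-hand side is thus at most $\sqrt{sx}+s\sqrt{2x/L}+x\le C(L+sa^2)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:test}}

\begin{proof}[Proof of Theorem~\ref{theo:size}]
We may assume that $\Lambda$ is large. Let $\hat P_G$ be the output of Algorithm~\ref{alg:joint} when $Q_{ja}^{(r)}$ is replaced by $\tilde Q_{ja}(R^{(r)};G)$. Call the multipliers \textit{balanced} if any two of $R^{(0)},\dots,R^{(K)}$ agree in at least $n/4$ and at most $3n/4$ positions. By Hoeffding's inequality, this fails with probability at most $(K+1)^2e^{-n/8}\le C\Lambda^{-3}$.

\textit{Step 1: Comparison of $\hat P$ and $\hat P_G$.} Condition on balanced multipliers and on $(V_{j0})_{j\in\Jc}$. This fixes all $\tilde\omega^{ja}$ and leaves the law of the blocks $V^\circ_{j\ell}$, $\ell\ge1$, unchanged. The indicator of $\{\hat P\le\alpha\}$ is a function of the signs of the variables
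\[
\big(Q_{ja}^{(r)}-Q_{ja}^{(r')}\big)/\|M_{ja}\|_F,\qquad (j,a)\in\Ic,\quad 0\le r<r'\le K.
\]
Collect them in a vector $\hat f$. As $|\Ic|\le C\Lambda^2$, its length is $\nu\le C\Lambda^{12}$.

Let $f$ consist of the corresponding forms in Lemma~\ref{lem:inv}, with $\omega=\tilde\omega^{ja}$ and $c_{\ell\ell'}=R^{(r)}_\ell R^{(r)}_{\ell'}-R^{(r')}_\ell R^{(r')}_{\ell'}$. We have $|c_{\ell\ell'}|=2$ whenever $R^{(r)}$ and $R^{(r')}$ agree at exactly one of $\ell$ and $\ell'$, which is the case for at least $3n^2/16$ pairs $\ell<\ell'$. The variables $\la G_{j\ell},G_{j\ell'}\ra_\omega$, $\ell<\ell'$, are uncorrelated. By Lemma~\ref{lem:blocks}(iv), each has variance at least $c\|M(\omega)\|_F^2$. Hence $\var f_i(G)\ge c$.

Apply Lemma~\ref{lem:inv} conditionally with $\tau=\Delta^{1/4}$, take expectations, and use Lemma~\ref{lem:freeze} with $u=0$ and $\tau/2$. We obtain
\begin{align*}
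|\pr(\hat P\le\alpha)-\pr(\hat P_G\le\alpha)|&\le C\big\{\Lambda^{-3}+|\Ic|n\Delta/\tau+\nu\sqrt\tau+(\nu/\tau)^3\Delta\big\}\\
&\le C(\Lambda^{-3}+\Lambda^{36}\Delta^{1/8})\le C\Lambda^{-3}.
\end{align*}

\textit{Step 2: The distribution of $\hat P_G$.} In this step, $P^{(r)}_{ja}$ and $W^{(r)}$ refer to the Gaussian version of the algorithm. Let $R'$ be a further independent uniform sign vector. Multiplying each $G_{j\ell}$ by $R'_\ell$ preserves the law of $G$. It has the same effect as multiplying each $R^{(r)}$ coordinatewise by $R'$, which produces $K+1$ independent uniform sign vectors. Therefore $W^{(0)},\dots,W^{(K)}$ are exchangeable, and $(K+1)\pr(\hat P_G\le\alpha)=\ex N$, where
\[
N=\big|\big\{r:\ |\{r':W^{(r')}\le W^{(r)}\}|\le\alpha(K+1)\big\}\big|.
\]
We always have $N\le\alpha(K+1)$. For balanced multipliers, all $f_i(G)$ are almost surely non-zero, so that $P_{ja}^{(0)},\dots,P_{ja}^{(K)}$ are distinct for each $(j,a)$. Any given value is then taken by at most $|\Ic|$ of the $W^{(r)}$, whence $N\ge\alpha(K+1)-|\Ic|$. Since $|\Ic|/K\le C\Lambda^{-3}$, the theorem follows.
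\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:power}]
For each $(j,a)$ and $y>0$, at most $y(K+1)$ of the $P_{ja}^{(r)}$ are less than or equal to $y$. As $\sum\pi_{ja}\le1$, a union bound gives $\hat P\le W^{(0)}$. It thus suffices to find one $(j,a)\in\Ic$ such that $P^{(0)}_{ja}\le\alpha\pi_{ja}$ with probability at least $1-\gamma$.

Let $j$ be the active scale and $\rho=\min(\rho_1,\rho_2,\rho_3)$. For a threshold $a\le\Lambda$, put
\[
x=\log\{60/(\alpha\gamma\pi_{ja})\},\qquad\Xi=\|M_{ja}\|_F\sqrt x+\|M_{ja}\|_\op x.
\]
By \eqref{eq:active}, we have $x\le C(L+a)$ and $x\le C\log\Lambda$.

\textit{Step 1: Choice of the threshold.} We claim that $a$ can be chosen such that
\begin{equation}\label{eq:choice}
\ex\,\Xi\le C\rho\qquad\text{and}\qquad sa^2\le C\rho.
\end{equation}
If $\rho=\rho_1$, take $a=0$, so that $M_{ja}=\Sigma$. The same choice works if $\rho=\rho_2$ and $s\ge\sqrt{pL}$, because then $\rho_1\le C\rho_2$.

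If $\rho=\rho_2$ and $s<\sqrt{pL}$, take $a=\lceil\{8\sigma^2\log(1+\sqrt{pL}/s)\}^{1/2}\rceil$. Then \eqref{eq:choice} follows from Lemma~\ref{lem:screen}(iii), since $\|M(\omega)\|_F\le\|\Sigma\|_\op|\omega|$, $\|M(\omega)\|_\op\le\|\Sigma\|_\op$ and $\|\Sigma\|_\op\ge\sigma^{-2}$.

If $\rho=\rho_3$, take $a=\lceil\{4\sigma^2\log(ep/s)\}^{1/2}\rceil$. Both norms of $M_{ja}$ are at most $\tr M_{ja}\le\sigma^2\sum_i\tilde\omega_i^{ja}$. Lemma~\ref{lem:screen}(i) therefore gives $\ex\,\Xi\le Csx\le C\rho_3$.

In all cases $a\le C\sqrt\Lambda$, so that $(j,a)\in\Ic$ for $T\ge T_0$.

\textit{Step 2: Comparison with the replicates.} Apply Lemma~\ref{lem:conc} conditionally on $\tilde\omega=\tilde\omega^{ja}$ and the multipliers. Call $r\ge1$ \textit{exceptional} if its conclusion fails for $R^{(r)}$, or if $(\sum_\ell R_\ell^{(r)})^2>2nx$. Each $r$ is exceptional with probability at most $6e^{-x}$. If $T$ and $\Ec/\rho$ are large enough, each of the following events has probability at least $1-\gamma/5$:
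\begin{enumerate}
\item[(a)] at most $\alpha\pi_{ja}K/2$ indices are exceptional (Markov's inequality);
\item[(b)] the conclusion of Lemma~\ref{lem:conc} holds for $R^{(0)}$;
\item[(c)] the conclusion of Lemma~\ref{lem:freeze} holds with $\tau=1$;
\item[(d)] $\Xi\le C\rho$ (by \eqref{eq:choice});
\item[(e)] $\la u,u\ra_{\tilde\omega}\ge|u|^2/2$ (trivial for $a=0$; otherwise by Lemma~\ref{lem:screen}(ii) with $\zeta=\sqrt n\,u$, \eqref{eq:active} and \eqref{eq:choice}).
\end{enumerate}
On their intersection, with $D=C(\rho+\sqrt{n|u|^2\rho}+|u|^2)$,
\[
Q_{ja}^{(0)}\ge(n-1)|u|^2/2-D,\qquad Q_{ja}^{(r)}\le2x|u|^2+D
\]
for all non-exceptional $r\ge1$. Recall that $n\ge\Lambda$, $x\le C\log\Lambda$ and $n|u|^2\ge\Ec/48$. For large $T$ and $\Ec/\rho$, the first bound therefore exceeds the second. Consequently,
\[
P_{ja}^{(0)}\le\frac1{K+1}+\frac{\alpha\pi_{ja}}2\le\alpha\pi_{ja},
\]
where we used $\pi_{ja}\ge c\Lambda^{-4}$ and $K\ge\Lambda^5$.
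\end{proof}

\subsection{Proofs for Section~\ref{sec:minimax}}

\begin{proof}[Proof of Theorem~\ref{theo:minimax}]
Here $\sigma=1$. Write $b_\kappa=b\kappa^{-\beta}$ and $d=\sqrt{pL}+pb_\kappa$, so that $\rho^*=L+s\log(1+d/s)$. All $O_\pr$-terms are uniform in $T,p,s,\kappa,b$, the means and the error distribution.

\textit{Step 1: The upper bound for $\kappa\ge48$.} Take $n=2$, so that $Q_{ja}=\la Y_{j1},Y_{j2}\ra_{\omega^{ja}}$ and $\Theta_{m_j}\le CbN_j^{-\beta}$. Put
\[
x_{ja}=\log(1/\pi_{ja})\ge1,\qquad \Gamma_{ja}=|\omega^{ja}|\sqrt{x_{ja}}+x_{ja}+pb_\kappa e^{-a^2/32}.
\]
We reject $H_0$ if $Q_{ja}>C_1\Gamma_{ja}$ for some $j\in\Jc$ and $a\in\N_0$, with $C_1$ chosen below.

Fix $(j,a)$, omit it from the notation, and let $Z_\ell=V_\ell+e_\ell$. Let $S\subset\{1,\dots,p\}$, and assume that $a=0$ or that $\ex Y_0$ vanishes on $S$. We claim that, for $y\ge1$,
\begin{equation}\label{eq:null}
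\pr\Big(\Big|\sum_{i\in S}\omega_iZ_{1i}Z_{2i}\Big|>Cy^2\Gamma\Big)\le4\pi_{ja}^y+\frac Cy\Big(\frac\kappa{N_j}\Big)^\beta e^{-a^2/32}.
\end{equation}
For $i\in S$, Lemma~\ref{lem:screen}(i) gives $\|\omega_i\|_3+\|\tilde\omega_i\|_3\le Ce^{-a^2/12}$. Moreover, $|\omega_i-\tilde\omega_i|\le a|e_{0i}|(\omega_i+\tilde\omega_i)$, and $\|V_{1i}V_{2i}\|_3\le C$ by independence. Consider
\[
D=\sum_{i\in S}\big\{\omega_i|e_{1i}Z_{2i}+V_{1i}e_{2i}|+|\omega_i-\tilde\omega_i|(1+|V_{1i}V_{2i}|)\big\}.
\]
H\"older's inequality and Lemma~\ref{lem:blocks}(ii) yield
\[
\ex D\le CpbN_j^{-\beta}(1+a)e^{-a^2/12}\le CpbN_j^{-\beta}e^{-a^2/16}.
\]
The sum in \eqref{eq:null} differs from $\sum_{i\in S}\tilde\omega_iV_{1i}V_{2i}$ by at most $D$. By Lemma~\ref{lem:conc} with $u=0$ and $yx$ in place of $x$, the latter sum is bounded in absolute value by $Cy(|\tilde\omega_S|\sqrt x+x)$ with probability at least $1-4\pi_{ja}^y$. Here the subscript denotes restriction to $S$. As $|\tilde\omega_S-\omega_S|^2\le D$, we have $|\tilde\omega_S|\sqrt x\le|\omega|\sqrt x+x+D$. Markov's inequality for $D$, at the level $ypb_\kappa e^{-a^2/32}$, now proves \eqref{eq:null}. (If $b=0$, then $D=0$.)

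Under $H_0$, take $S=\{1,\dots,p\}$. The $N_j$ are distinct powers of two exceeding $\kappa/8$. The right-hand sides of \eqref{eq:null} thus sum, over all $(j,a)$, to at most $4\cdot3^{1-y}+C/y$. Hence $C_1$ can be chosen such that the level is at most $\gamma/4$.

Under $H_1$, let $j$ be the active scale. Then $x\le C(L+a)$ and
\[
Q=\la u,u\ra_\omega+\la u,Z_1+Z_2\ra_\omega+\la Z_1,Z_2\ra_\omega.
\]
If $d\le s$, take $a=0$. Then $\Gamma\le C(L+d)\le C\rho^*$. By Lemma~\ref{lem:blocks}(ii) and \eqref{eq:null}, $Q=|u|^2+O_\pr(|u|)+O_\pr(\rho^*)$.

If $d>s$, take $a=\lceil\{32\log(1+d/s)\}^{1/2}\rceil$, so that $e^{-a^2/32}\le s/d$ and $s\le sa^2\le C\rho^*$. Then $pb_\kappa e^{-a^2/32}\le s$ and $e^{-a^2/4}\le s^2/(pL)$. Lemma~\ref{lem:screen}(iii) shows that $\Gamma=O_\pr(\rho^*)$. On the support of $\delta$, the vectors $Z_1$ and $Z_2$ have norm $O_\pr(\sqrt s)$, and \eqref{eq:null} applies to its complement. Thus
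\[
Q=\la u,u\ra_\omega+O_\pr(|u|\sqrt{\rho^*})+O_\pr(\rho^*).
\]
By Lemma~\ref{lem:screen}(ii), $\la u,u\ra_\omega\ge|u|^2/2$ with probability tending to one as $\Ec/\rho^*\to\infty$.

In both cases $|u|^2\ge\Ec/96$. The test therefore rejects with probability at least $1-\gamma/4$ once $\Ec\ge C\rho^*$.

\textit{Step 2: The upper bound for $\kappa<48$ and $b=1$.} As $\rho^*$ decreases in $\kappa$, changes with $k_*\ge48$, if there are any, are detected by the test of Step~1 for $\kappa=48$. In addition, let $Z=X_1-X_T$, and reject if $\sum_ie^{Z_i^2/8}>6p/\gamma$. Under $H_0$, (A3) implies $\ex e^{Z_i^2/8}\le\sqrt2$, so this adds at most $\gamma/4$ to the level.

If $k_*<48$, then $|\delta|^2\ge\Ec/48$. Let $S$ be a set of size $s$ that contains the support of $\delta$. By Jensen's inequality, the sum is at least $s\exp\{|Z_S|^2/(8s)\}$, and $|Z_S|^2\ge|\delta|^2/2-O_\pr(s)$. Since now $\rho^*\ge cs\log(ep/s)$, the power is at least $1-\gamma/4$ for $\Ec\ge C\rho^*$.

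\textit{Step 3: The lower bound from independent errors.} We use Theorem~1 of \cite{LGS21} in the following form. Suppose that $T'\ge2$ independent $\mathcal N(\mu'_i,I_p)$ vectors are observed. Consider $s$-sparse changes $\delta'$ at any $k'$, with $k'(T'-k')|\delta'|^2/T'$ at least $c_\gamma$ times the quantity \eqref{eq:lgs} for sample size $T'$. If $c_\gamma>0$ is small enough, the sum of the maximal error probabilities of any test is at least $1-\gamma$.

Let $T'=\lfloor T/\kappa\rfloor$. By sufficiency of the sample mean, the $i$th vector can be converted, using auxiliary randomness only, into $2\kappa$ independent $\mathcal N(\mu_i'/\sqrt{2\kappa},I_p)$ vectors. Keep $\kappa$ of them if $i<T'$, and $T-(T'-1)\kappa$ if $i=T'$. Multiply them by a small constant $c_1$, so that the errors belong to $\Pc$. A change at $k'$ becomes a change at $k'\kappa$, with $k_*\ge\kappa$ and $\Ec\ge c_1^2k'(T'-k')|\delta'|^2/(2T')$. As $\log\log(8T')\ge cL$, we obtain $\Rc(c\rho')\ge1-\gamma$ for $\rho'=L+s\log(1+\sqrt{pL}/s)$.

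Now $\rho^*\le\rho'+\rho''$, where $\rho''=s\log(1+pb_\kappa/s)$. If $s<8/\gamma$, then
\[
\rho''\le(8/\gamma)\log(1+p)\le(16/\gamma)\log(1+\sqrt p)\le16\rho'/\gamma.
\]
It remains to prove $\Rc(c\rho'')\ge1-\gamma$ for $s\ge8/\gamma$ and $b>0$.

\textit{Step 4: A random change is a weakly dependent error process.} Let $\nu=s/(2p)$ and
\[
a^2=\frac{\log(1+b_\kappa/\nu)}{C_2+1},\qquad\lambda=\frac a{\sqrt\kappa},
\]
where $C_2=C_2(q)$ is the constant in \eqref{eq:dep} below. Let $\xi$ take the values $1$ and $-1$ with probability $\nu/2$ each, and the value $0$ otherwise. With independent standard normal variables $\zeta_t$, independent of $\xi$, define the centred scalar process
\[
y_t=\lambda\xi\,\mathbf 1(t\le\kappa)+\zeta_t,\qquad t=1,\dots,T.
\]

We first check its tails. Since $e^{a^2}-1\le1/\nu$, we have $\nu a^{2i}\le i!$ for $i\ge1$. Hence $\ex e^{za\xi}\le1+\sum_{i\ge1}z^{2i}i!/(2i)!\le e^{z^2/2}$ for $z\in\R$. It follows that
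\begin{equation}\label{eq:sg}
\ex\exp\Big(\sum_tz_ty_t\Big)\le e^{|z|^2}\quad(z\in\R^T),\qquad\|y_t\|_q\le C.
\end{equation}

Next, we represent $(y_t)$ by the conditional quantile transformation of \cite{Ros52}. Let $S_t=y_1+\dots+y_t$, and let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For $t\le\kappa$, the conditional distribution function of $y_t$ given its past is $F_t(\cdot,S_{t-1})$, where
\[
F_t(y,S)=\sum_{x\in\{-1,0,1\}}\varpi_x\Phi(y-\lambda x),\qquad\varpi_x\propto\pr(\xi=x)\,e^{x\lambda S-x^2\lambda^2(t-1)/2},
\]
and $\sum_x\varpi_x=1$. Define $g_t$ by $F_t(g_t(\eta,S),S)=\Phi(\eta)$, and note that $|g_t(\eta,S)-\eta|\le\lambda$. With independent standard normal $\eta_t$, the recursion $y_t=g_t(\eta_t,S_{t-1})$ for $t\le\kappa$, together with $y_t=\eta_t$ for $t>\kappa$, generates the required law. We work with this version.

Differentiation gives
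\[
\partial_SF_t=\lambda\sum_{x<x'}\varpi_x\varpi_{x'}(x'-x)\{\Phi(y-\lambda x')-\Phi(y-\lambda x)\}.
\]
On an interval of length at most $2\lambda$, the density $\varphi$ exceeds its larger endpoint value by at most the factor $e^{\lambda^2/2}$. Thus
\[
|\partial_SF_t|\le4\lambda^2e^{\lambda^2/2}\sum_{x<x'}\varpi_x\varpi_{x'}\max\{\varphi(y-\lambda x),\varphi(y-\lambda x')\}.
\]
Each of the three summands is at most $\partial_yF_t$. Each is also at most $(1-\varpi_0)e^{2\lambda|y|+\lambda^2/2}\,\partial_yF_t$, because one of $x,x'$ is non-zero and the exponential factor bounds all ratios of the three normal densities. Finally, $1-\varpi_0\le2\nu e^{\lambda|S|}$. By the implicit function theorem,
\begin{equation}\label{eq:deriv}
|\partial_Sg_t(\eta,S)|\le12\lambda^2e^{\lambda^2/2}\min\big\{1,\ 2\nu e^{\lambda|S|+2\lambda|\eta|+3\lambda^2}\big\}.
\end{equation}

Let $1\le h<t\le\kappa$, and use primes for the process in which $\eta_{t-h}$ is replaced by an independent copy. Then $|S_{t-h}-S'_{t-h}|\le|\eta_{t-h}-\eta'_{t-h}|+2\lambda$. By the first bound in \eqref{eq:deriv}, each later step multiplies this distance by at most $1+12\lambda^2e^{\lambda^2/2}\le e^{13\lambda^2}$. Hence
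\[
|S_{t-1}-S'_{t-1}|\le e^{13a^2}\big(|\eta_{t-h}-\eta'_{t-h}|+2\lambda\big).
\]
The second bound in \eqref{eq:deriv} and $\lambda\le a$ give
\[
|y_t-y_t'|\le24\nu\lambda^2e^{4a^2+2a|\eta_t|}\big(e^{\lambda|S_{t-1}|}+e^{\lambda|S'_{t-1}|}\big)|S_{t-1}-S'_{t-1}|.
\]
Here $\lambda|S_{t-1}|\le|\lambda(\eta_1+\dots+\eta_{t-1})|+a^2$, and the normal variable on the right has variance at most $a^2$. The same holds for $S'_{t-1}$. By H\"older's inequality, there are constants $C$ and $C_2$, depending on $q$ but not on the value of $a$, such that
\begin{equation}\label{eq:dep}
\|y_t-y_t'\|_q\le\frac C\kappa\,\nu a^2e^{C_2a^2}.
\end{equation}
Our choice of $a$ gives $\nu a^2e^{C_2a^2}\le\nu(e^{(C_2+1)a^2}-1)=b_\kappa$. The right-hand side of \eqref{eq:dep} is therefore at most $Cb\kappa^{-1-\beta}\le Cbh^{-1-\beta}$. For all other $(t,h)$ with $h\ge1$, the variable $y_t$ does not depend on $\eta_{t-h}$. The case $h=0$ is covered by \eqref{eq:sg}.

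Now let the coordinates of $(\eps_t)$ be $p$ independent copies of $(c_1y_t)$. By \eqref{eq:sg}, \eqref{eq:dep} and Burkholder's inequality across coordinates, the law of $(\eps_t)$ belongs to $\Pc$ if $c_1=c_1(q)$ is small enough. It also satisfies (A2) with $c_0=c_1^2$.

\textit{Step 5: Conclusion.} Let $\pr_0$ be the null distribution with $\mu_t=0$ and the errors of Step~4. By construction, $\pr_0$ is a mixture of distributions $\pr_{\boldsymbol\xi}$ over $\boldsymbol\xi=(\xi_1,\dots,\xi_p)$. Under $\pr_{\boldsymbol\xi}$, the errors are independent $\mathcal N(0,c_1^2I_p)$ vectors, and there is a change $\delta=c_1\lambda\boldsymbol\xi$ at $k=\kappa$.

The number of non-zero $\xi_i$ is binomial with mean $s/2$. By Chebyshev's inequality, it lies in $[s/4,3s/4]$ with probability at least $1-8/s\ge1-\gamma$. In that case the change is $s$-sparse and $\Ec\ge c_1^2a^2s/4\ge c\rho''$. For any test $\psi$, it follows that
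\[
1-\ex_0\psi=\int\ex_{\boldsymbol\xi}(1-\psi)\,\pr(\mathrm d\boldsymbol\xi)\le\sup_{H_1(c\rho'')}\ex(1-\psi)+\gamma.
\]
Thus $\Rc(c\rho'')\ge1-\gamma$, which completes the proof.
\end{proof}

\end{document}
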